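\documentclass[preprint,aps,prb]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\agm}{agm}
\DeclareMathOperator{\tr}{tr}
\newcommand{\G}{\mathcal G}
\newcommand{\tw}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Electron Green's functions of the two-impurity Kondo model:\\
operator solution, two-scale crossover, and finite bias}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Green's functions of the physical electrons are obtained exactly for the
two-impurity Kondo model on the spin-anisotropic line where it reduces to
Gan's quadratic Hamiltonian. The outgoing electron is shown to be the incoming
one multiplied by the two local Majorana fermions. This identity holds for
time-dependent couplings and reduces every electron correlation function to
explicit integrals. The scattering matrix is evaluated for any frequency,
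temperature and bias voltage, and for any ratio of the crossover scale $T_c$
to the Kondo temperature $T_K$. The previously known crossover Green's
function is the equilibrium case of the universal limit $T_c/T_K\to0$. In that
limit we also find the response to a quench and the full energy distribution
of the electrons leaving a biased device. At zero temperature this
distribution is given by an arithmetic-geometric mean, and it varies only in a
window whose width is twice the bias.
\end{abstract}

\maketitle

\section{Introduction}

Two magnetic impurities in a metal can be screened by the conduction
electrons, or they can be bound into a singlet by the RKKY
interaction~\cite{jkw}. The two-impurity Kondo model describes this
competition, both in heavy fermion materials and in double quantum dots. The
numerical renormalization group~\cite{jones} and conformal field
theory~\cite{alj} have shown that, given a suitable particle-hole symmetry,
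the two Fermi liquids are separated by a non-Fermi-liquid critical point.

Gan~\cite{gan} used the method of Emery and Kivelson~\cite{ek} to reduce a
spin-anisotropic version of the model to a quadratic Hamiltonian with two
local Majorana fermions. It contains two scales, the Kondo temperature $T_K$
and a crossover temperature $T_c$ that vanishes at the critical point. Gan
derived the thermodynamic crossover functions and left the electron Green's
function open. The obstacle is that the electron is a twist field for the
fermions in which the Hamiltonian is quadratic~\cite{ml}.

Currents are bilinear in those fermions, which allowed Sela and
Affleck~\cite{sa} to calculate the nonlinear conductance. For the electron
itself, the best available result is that of Sela, Mitchell and
Fritz~\cite{smf}, extended to finite temperature by Mitchell and
Sela~\cite{ms}. They obtained the one-electron scattering matrix from the
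magnetization of the Ising model with a boundary field~\cite{cz,lls}. This
route requires equilibrium and $T_c,T,\omega\ll T_K$.

In this paper we remove these restrictions by solving for the electron
operator. The solution is the identity (\ref{main}). It leads to
\begin{itemize}
\item the Green's function for time-dependent couplings, Eq.~(\ref{area}),
and a rule for all multi-electron functions;
\item the equilibrium scattering matrix at all $\omega$, $T$ and $T_c/T_K$,
Eqs.~(\ref{Geq})--(\ref{Szero});
\item its extension to finite bias, Eq.~(\ref{Gbias});
\item in the limit $T_K\to\infty$, the response to a quench,
Eq.~(\ref{quench}), and the distribution of the outgoing electrons,
Eqs.~(\ref{X}) and (\ref{dist}).
\end{itemize}
The idea of trading a parity string for a local Majorana fermion goes back to
Furusaki and Matveev~\cite{fm}. Rosenow, Halperin, Simon and
Stern~\cite{rhss} calculated a related parity correlator in a quantum Hall
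interferometer, at $T=0$ and for two local Majorana fermions that are not
coupled to each other.

Our results are exact on the solvable line, in the limit of infinite
bandwidth. Their dependence on $T_c/T_K$ is a property of that line. Only the
limit $T_K\to\infty$ carries over to the spin-isotropic model, and for that
step we rely on the established universality of the critical
point~\cite{alj,gan,smf}.

Section~\ref{model} defines the model and bosonizes it. Section~\ref{operator}
derives the operator solution, and section~\ref{results} evaluates the Green's
functions. Section~\ref{compare} compares them with earlier results, and
section~\ref{conclusion} concludes. Three calculations are placed in
appendices, and the main symbols are listed in Table~\ref{symbols}.

\section{Solvable line and bosonization}\label{model}

We set $\hbar=k_B=e=v_F=1$. After the reduction to one dimension the electrons
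are chiral fields $\psi_{i\sigma}(x)$, with lead index $i=1,2$ and spin
$\sigma=\pm1$. Their kinetic energy is
$H_0=-i\int dx\,\psi^\dagger\partial_x\psi$, so that they are incoming at
$x<0$. Let $s^z=\frac12\psi^\dagger\sigma^z\psi$ and $S^z=S_1^z+S_2^z$. We use
the impurity states
$|0\rangle=(|\!\uparrow\downarrow\rangle-|\!\downarrow\uparrow\rangle)/\sqrt2$,
$|+\rangle=-|\!\uparrow\uparrow\rangle$ and
$|-\rangle=|\!\downarrow\downarrow\rangle$.

With Pauli matrices $\tau^{x,y,z}$ acting on the lead index, define
\begin{equation}
(q_1,q_2,q_3,q_4)=(\tau^x,\tau^y,\tau^z,i\sigma),\qquad
\bar q_\mu=q_\mu^\dagger,\qquad
\bar q_\mu q_\nu+\bar q_\nu q_\mu=2\delta_{\mu\nu}.
\label{quat}
\end{equation}
In the Green's functions below, $\sigma$ is the spin of the electron
considered. The four spin-flip operators are
$O_\mu=\psi^\dagger_\downarrow q_\mu\psi_\uparrow$, with $\sigma=+1$. The
Hamiltonian is
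\begin{align}
H&=H_0+\sum_\lambda K_\lambda S_1^\lambda S_2^\lambda
   +2\pi S^zs^z(0)+H_\perp ,\label{H}\\
H_\perp&=\frac{\sqrt{\pi\alpha}}{2}\sum_\mu(u_\mu-iv_\mu)
 \left[O_\mu(0)|+\rangle+O_\mu^\dagger(0)|-\rangle\right]\langle0|
 +\text{h.c.}\nonumber
\end{align}
Here $K_x=K_y$, $\alpha$ is the short-distance cutoff, and the real couplings
$u_\mu$, $v_\mu$ may depend on time. The longitudinal coupling has the value
that gives a phase shift $\pi/2$. The $u_3$ term is the transverse Kondo
interaction $J_m^\perp=u_3\sqrt{\pi\alpha/2}$ of Ref.~\cite{gan}. The other
terms break its discrete symmetries.

We use the standard refermionization~\cite{ek,gan,ml}, with Klein factors
treated as in Ref.~\cite{zvd}. The spin boson $\Phi$ obeys
$\partial_x\Phi=2\pi s^z$ and
$[\Phi(x),\Phi(x')]=i\pi\,{\rm sgn}(x-x')$. It enters $\psi_{i\sigma}$ through
a factor $e^{i\sigma\Phi/2}$, and
\begin{equation}
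O_\mu=\sqrt2\,\Psi\chi_\mu,\qquad
\Psi=\frac{\kappa\,e^{i\Phi}}{\sqrt{2\pi\alpha}},\qquad
\{\chi_\mu(x),\chi_\nu(x')\}=\delta_{\mu\nu}\delta(x-x').
\label{referm}
\end{equation}
The Majorana fields $\chi_\mu$ are independent of $\Phi$. The combinations
$(\chi_1-i\chi_2)/\sqrt2$ and $(\chi_3-i\chi_4)/\sqrt2$ are the flavor and
spin-flavor fermions. The Klein factor $\kappa$ is unitary and anticommutes
with every $\chi_\mu$.

The rotation $\hat U=e^{-iS^z\Phi(0)}$ cancels the longitudinal coupling,
shifts $K_z$, and removes $e^{\pm i\Phi}$ from $H_\perp$. The impurity then
enters $H_\perp$ only through
\begin{equation}
d=\frac{i}{\sqrt2}\left(\kappa|+\rangle-\kappa^\dagger|-\rangle\right)\langle0|
\equiv\frac{a+ib}{\sqrt2},
\end{equation}
which anticommutes with the $\chi_\mu$. The operator $\{d,d^\dagger\}$ is a
conserved projector onto Gan's doublet, and $H_\perp$ annihilates the other
two states. One of them, the $S^z=0$ triplet, is put at high energy by the
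choice of $K_x$. The other lacks the hybridization energy of the doublet, which
grows as $T_K\ln(1/\alpha T_K)$. We therefore work in the doublet, where
$a^2=b^2=\frac12$ and, up to a constant,
\begin{equation}
\hat UH\hat U^{-1}=H_0+H_{\rm loc},\qquad
H_{\rm loc}=i\sum_\mu\chi_\mu(0)(u_\mu a+v_\mu b)+i\epsilon\,ab .
\label{Heff}
\end{equation}
Here $\epsilon$ is the energy of the singlet relative to $|\pm\rangle$ after
the shift of $K_z$. We let $\alpha\to0$ at fixed $u$, $v$, $\epsilon$. Since
$d^\dagger d=|0\rangle\langle0|$, we have in the doublet
\begin{equation}
P\equiv(-1)^{S^z}=2iab .
\label{P}
\end{equation}

Equation~(\ref{Heff}) contains Gan's effective Hamiltonian at zero uniform
field, without its irrelevant $g_1$ term. In his notation, and up to the signs
of the $\chi_\mu$,
\begin{equation}
u=(0,0,2g_0,0),\qquad v=(0,2\widetilde V,0,2\alpha_sh_s),\qquad
\epsilon=\delta K .
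\label{dict}
\end{equation}
Thus $\epsilon$ is the detuning of the RKKY interaction, $v_2$ is the
particle-hole symmetry breaking that transfers charge between the leads, and
$v_4$ is the staggered field.

\section{Operator solution for the electron}\label{operator}

For $|x|\gg\alpha$ the rotation acts on the electron as
\begin{equation}
\hat U\psi_{i\sigma}(x)\hat U^{-1}
=e^{-i\pi\sigma S^z{\rm sgn}(x)/2}\,\psi_{i\sigma}(x).
\end{equation}
Set $\eta=e^{i\pi\sigma S^z/2}\psi$. In the rotated frame the physical
electron is $\eta(x)$ for $x<0$ and $P\eta(x)$ for $x>0$.

We pass to the interaction picture with respect to $H_0$. A free chiral field
at position $x$ and time $s$ depends only on $t=s-x$, the time at which it
passes the impurity. From now on we label $\eta$ and $\chi_\mu$ by this time.
A physical electron at $x\neq0$ commutes with the impurity interaction at the
same instant. Hence
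\begin{equation}
[\eta(t),H_{\rm loc}(s)]=0\quad(s<t),\qquad
[P\eta(t),H_{\rm loc}(s)]=0\quad(s>t).
\label{local}
\end{equation}
These relations hold for all $u$ and $v$. In particular $\eta(t)$ commutes
with $\chi_\mu(s)a$ smeared over $s<t$. The square of this operator is a
multiple of $\{d,d^\dagger\}$, so electron operators do not lead out of the
doublet.

Let $W(s)$ be the evolution operator from the remote past. The Heisenberg
electron at $x=s-t<0$ is $W^\dagger(s)\eta(t)W(s)$. By (\ref{local}) it equals
$\eta(t)\equiv\psi^{\rm in}(t)$. At $x>0$ it is
$W^\dagger(s)P\eta(t)W(s)\equiv\psi^{\rm out}(t)$, which by (\ref{local}) does
not depend on $s$. Letting $s$ decrease to $t$, and commuting $\eta(t)$ with
$W(t)$, we obtain
\begin{equation}
\psi^{\rm out}_{i\sigma}(t)=2i\,a(t)\,b(t)\,\psi^{\rm in}_{i\sigma}(t),
\label{main}
\end{equation}
where $a(t)$ and $b(t)$ are Heisenberg operators.

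The last step skips the interval $|s-t|\lesssim\alpha$, in which the electron
overlaps the impurity. The longitudinal coupling acts strongly there, but it
has been treated exactly. The product of $H_{\rm loc}(s)$ and $\eta(t)$ is
singular only as $|s-t|^{-1/2}$, as (\ref{kernel}) below shows. The interval
therefore contributes at order $\sqrt{\alpha T_K}$ and drops out as
$\alpha\to0$.

It remains to find $a(t)$ and $b(t)$. By (\ref{Heff}), the field $\chi_\mu$
jumps by $u_\mu a+v_\mu b$ at the origin. Using the mean of its two limits
there, we get
\begin{equation}
\frac{d}{dt}\begin{pmatrix}a\\b\end{pmatrix}
=-M\begin{pmatrix}a\\b\end{pmatrix}
 -\begin{pmatrix}u\cdot\chi(t)\\v\cdot\chi(t)\end{pmatrix},
\qquad M=\Gamma-\epsilon\,\Omega,
\label{eom}
\end{equation}
\[
\Gamma=\frac12\begin{pmatrix}u\cdot u&u\cdot v\\u\cdot v&v\cdot v\end{pmatrix},
\qquad \Omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
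\]
The eigenvalues $E_\pm$ of $M$ define the two scales:
\begin{equation}
T_K=E_++E_-=\tr\Gamma,\qquad
T_KT_c=E_+E_-=\det\Gamma+\epsilon^2 .
\label{scales}
\end{equation}
These are Gan's definitions at $g_1=0$, with the staggered field included.

In the remote past we take the singlet and free Fermi seas at temperature $T$,
and we suppose that $T_c>0$ there. The initial values of $a$ and $b$ are then
forgotten, and the critical point is reached as a limit. The solution of
(\ref{eom}) is
\begin{equation}
\begin{pmatrix}a(t)\\b(t)\end{pmatrix}
=-\int_0^\infty\! ds\begin{pmatrix}A(s)\cdot\chi(t-s)\\B(s)\cdot\chi(t-s)\end{pmatrix},
\qquad
\begin{pmatrix}A(s)\\B(s)\end{pmatrix}
={\cal T}e^{-\int_{t-s}^tM}\begin{pmatrix}u(t-s)\\v(t-s)\end{pmatrix},
\label{AB}
\end{equation}
where ${\cal T}$ denotes time ordering. No impurity operator is left in
$a(t)b(t)$, and $\eta=\psi$ on the singlet. All averages can therefore be
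taken in the free electron gas.

These averages follow from (\ref{referm}), which gives
$O_\mu^\dagger(s)O_\nu(s')=2\Psi^\dagger(s)\Psi(s')\chi_\mu(s)\chi_\nu(s')$.
The Klein factor $\kappa$ has cancelled. Write
\begin{equation}
\sh t=\frac{\sinh\pi Tt}{\pi T},\qquad
g(t)=\frac1{2\pi i\sh(t-i0)},\qquad
R^2=\frac{\sh(s-t')\sh(s'-t)}{\sh(s-t)\sh(s'-t')} ,
\label{R}
\end{equation}
so that $g$ is the free propagator. Wick's theorem for the electrons gives,
as a matrix in the lead indices,
\begin{align}
\frac{\langle O_\mu^\dagger(s)O_\nu(s')\psi_\uparrow(t)\psi^\dagger_\uparrow(t')\rangle}{g(t-t')}
&=2\delta_{\mu\nu}\,g(s-s')^2
-\bar q_\mu q_\nu\,g(s-s')\frac{g(s-t)g(s'-t')}{g(t-t')}\nonumber\\
&=g(s-s')^2\left[2\delta_{\mu\nu}+(R^2-1)\bar q_\mu q_\nu\right].
\end{align}
The Gaussian average over $\Phi$ shows that $\Psi^\dagger(s)\Psi(s')$
contributes the factor $g(s-s')R$. Dividing by it and using (\ref{quat}),
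\begin{equation}
\frac{\langle\chi_\mu(s)\chi_\nu(s')\psi_\sigma(t)\psi_\sigma^\dagger(t')\rangle}{g(t-t')}
=\frac{g(s-s')}{2}\left[R\,\bar q_\mu q_\nu+R^{-1}\bar q_\nu q_\mu\right].
\label{kernel}
\end{equation}
For spin down one starts from $O_\mu O_\nu^\dagger$. This exchanges $q_\mu$
and $\bar q_\mu$, which accounts for the factor $\sigma$ in (\ref{quat}). The
branch of $R$ is fixed by $R\to1$ when $s$ and $s'$ lie in the remote past.

The same division gives the average of any number of bilinears $\chi\chi$ with
any number of electrons. By (\ref{main}) and (\ref{AB}), a Green's function
with $p$ outgoing operators is thus a $2p$-fold integral of an elementary
function, weighted by $A$ and $B$. If the product of electron operators is
neutral in each lead and spin, it acts on the $\chi_\mu$ as the exponential of
a bilinear. Wick's theorem then applies to $a$ and $b$, and the Green's
function is the free one times a $2p\times2p$ Pfaffian.

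\section{Electron Green's functions}\label{results}

We identify a four-vector $m$ with the matrix $m=\sum m_\mu q_\mu$ and write
$\bar m=\sum m_\mu\bar q_\mu$. The bar does not conjugate the components.
Define the matrix $\G$ by
\begin{equation}
\langle\psi^{\rm out}(t)\psi^{{\rm in}\dagger}(t+y)\rangle=g(-y)\,\G(y).
\label{Gdef}
\end{equation}
We calculate it for $y>0$ and continue it to $0\le{\rm Im}\,y\le1/T$.

Insert (\ref{main}), (\ref{AB}) and (\ref{kernel}) into (\ref{Gdef}), and
exchange $s$ and $s'$ in the $R^{-1}$ term. The delta function in $g$
contributes a multiple of $\int ds\,A\cdot B=\{a,b\}=0$. What remains is a
principal value,
\begin{equation}
\G(y)=\frac1{2\pi}\,{\rm P}\!\!\int_0^\infty\! ds\,ds'\,k_y(s,s')
\left[\bar A(s)B(s')-\bar B(s)A(s')\right],
\label{double}
\end{equation}
\[
k_y(s,s')=\frac1{\sh(s'-s)}
\left[\frac{\sh s'\,\sh(s+y)}{\sh s\,\sh(s'+y)}\right]^{1/2}.
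\]
The derivative of this kernel factorizes:
\begin{equation}
\partial_yk_y(s,s')=\varphi_y(s)\,\partial_y\varphi_y(s'),\qquad
\varphi_y(s)=\left[\frac{\sh y}{\sh s\,\sh(s+y)}\right]^{1/2}.
\label{factor}
\end{equation}
To check this, put $c(y)=\pi T\coth\pi Ty$ and use
$c(x)-c(x')=\sh(x'-x)/(\sh x\sh x')$ on both sides. At $y=0$ we have $R=1$, so
$\G(0)=\langle P(t)\rangle$. With
${\cal A}(y)=\int_0^\infty ds\,\varphi_y(s)A(s)$, and ${\cal B}(y)$ defined
likewise, we find
\begin{equation}
\G(y)=\langle P(t)\rangle+\frac1{2\pi}\int_0^y
\left(\bar{\cal A}\,d{\cal B}-\bar{\cal B}\,d{\cal A}\right).
\label{area}
\end{equation}
This holds at any temperature and for any time dependence of the couplings.

The one-electron scattering matrix is
\begin{equation}
S(\omega)=\int dt'\,e^{i\omega(t-t')}
\langle\{\psi^{\rm out}(t),\psi^{{\rm in}\dagger}(t')\}\rangle .
\label{Sdef}
\end{equation}
The $t$ matrix is $(1-S)/2\pi i\rho_F$, with $\rho_F$ the density of states.
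By causality $S$ is analytic for ${\rm Im}\,\omega>0$. Because the incoming
fields are thermal,
\[
g(-y)\G(y)=\int\frac{d\omega}{2\pi}\,\frac{e^{i\omega y}S(\omega)}{1+e^{-\omega/T}},
\]
even when $S$ depends on $t$. We may close the contour on the poles at
$i\omega_n=i(2n+1)\pi T$, or invert the transform on the line
${\rm Im}\,y=1/2T$. This gives
\begin{align}
\frac{\G(y)}{\sh y}&=2\pi T\sum_{n\ge0}S(i\omega_n)e^{-\omega_ny},\label{mats}\\
S(\omega)&=T\cosh\frac{\omega}{2T}\int_{-\infty}^\infty dx\,
e^{-i\omega x}\,\frac{\G(x+i/2T)}{\cosh\pi Tx}.\label{real}
\end{align}
At $T=0$, $\G(y)/y$ is the Laplace transform of $S(i\zeta)$ with respect to
$\zeta$, and $S(0)=\G(\infty)$.

In a steady state $A$ and $B$ are sums of exponentials. We then need only
\begin{equation}
F_E(y)=\int_0^\infty ds\,e^{-Es}\varphi_y(s)
=\sqrt{\sh y}\,\sum_{k\ge0}\rho(k)\rho(k+e)\,e^{-(2k+1/2)\pi Ty},
\label{F}
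\end{equation}
where $e=E/2\pi T$ in the argument of $\rho$, and
$\rho(x)=\Gamma(x+\frac12)/\Gamma(x+1)$ is a ratio of gamma functions. At
$T=0$,
\begin{equation}
F_E(y)=\sqrt y\int_0^\infty\frac{dk\,e^{-ky}}{\sqrt{k(k+E)}}
=\sqrt y\,e^{Ey/2}K_0(Ey/2).
\label{F0}
\end{equation}
Appendix~\ref{appI} derives the series and shows that the double integral can
be done:
\begin{equation}
I(E_1,E_2)\equiv{\rm P}\!\!\int_0^\infty\! ds\,ds'\,k_y\,e^{-E_1s-E_2s'}
=\frac{E_1F_{E_1}F_{E_2}+F_{E_1}F'_{E_2}-F'_{E_1}F_{E_2}}{E_1+E_2}.
\label{I}
\end{equation}
Here $F'=\partial_yF$. Note that $I(E_1,E_2)+I(E_2,E_1)=F_{E_1}F_{E_2}$.

\subsection{Equilibrium}

Let $D=E_+-E_-$, and let $\Pi_\pm=\frac12\pm(M-\frac12T_K)/D$ be the spectral
projectors of $M$. The case $D=0$ follows by continuity. Any $2\times2$ matrix
of trace $T_K$ obeys $e^{-M^Ts}\Omega=e^{-T_Ks}\Omega e^{Ms}$, so
\begin{equation}
\bar A(s)B(s')-\bar B(s)A(s')=\sum_\pm e^{-E_\mp s-E_\pm s'}\,
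(\bar u,\bar v)\,\Omega\Pi_\pm\begin{pmatrix}u\\v\end{pmatrix}.
\label{expand}
\end{equation}
The matrix $\Omega(M-\frac12T_K)$ is symmetric. By (\ref{quat}) it contributes
the scalar $2\tr[\Gamma\Omega(M-\frac12T_K)]=2\epsilon T_K$. The two
coefficients in (\ref{expand}) are therefore $2N\pm2\epsilon T_K/D$, where
\begin{equation}
N=\tfrac14(\bar uv-\bar vu),\qquad N^\dagger=-N,\qquad N^\dagger N=\det\Gamma .
\label{N}
\end{equation}
With $F_\pm=F_{E_\pm}$, Eqs.~(\ref{double}) and (\ref{I}) give
\begin{equation}
\G(y)=\frac1\pi\left[(N-\epsilon)F_+F_-
+\frac{2\epsilon}{D}\left(F_+'F_--F_+F_-'\right)\right].
\label{Geq}
\end{equation}

Real frequencies follow from (\ref{real}). At the Matsubara frequencies,
(\ref{mats}) and (\ref{F}) give a finite sum, with $e_\pm=E_\pm/2\pi T$:
\begin{equation}
S(i\omega_n)=\frac1{2\pi^2T}\sum_{k+l=n}
\rho(k)\rho(k+e_+)\rho(l)\rho(l+e_-)
\left[N-\epsilon-2\epsilon\,\frac{k-l}{e_+-e_-}\right].
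\label{Smats}
\end{equation}

At $T=0$ the sum becomes a convolution of the integrands in (\ref{F0}). We
parametrize it by $k=\zeta\sin^2\theta$, where $\zeta=-i\omega$. Gauss's
integral for the arithmetic-geometric mean, written in the variable
$\tan\theta$, gives
\begin{equation}
\frac2\pi\int_0^{\pi/2}\frac{d\theta}{\sqrt{(p+x\sin^2\theta)(p'+x'\cos^2\theta)}}
=\frac1{\agm\big(\sqrt{pp'},\sqrt{(p+x)(p'+x')}\big)} .
\label{gauss}
\end{equation}
This holds when $p$, $p'$, $p+x$ and $p'+x'$ lie in the right half plane. We
obtain
\begin{equation}
S(\omega)=S_0\,\frac2\pi\,{\bf K}\!\left(\frac{\omega^2+i\omega T_K}{T_KT_c}\right)
-\frac{4i\epsilon\omega}{\pi D}\int_0^{\pi/2}
\frac{\cos2\theta\,d\theta}{\sqrt{(E_+-i\omega\sin^2\theta)(E_--i\omega\cos^2\theta)}},
\label{Szero}
\end{equation}
where ${\bf K}(m)=\pi/[2\agm(1,\sqrt{1-m})]$ is the complete elliptic
integral, and
\begin{equation}
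S_0=\frac{N-\epsilon}{\sqrt{T_KT_c}},\qquad
\cos2\delta=-\frac{\epsilon}{\sqrt{T_KT_c}} .
\label{S0}
\end{equation}
By (\ref{scales}) and (\ref{N}), $S_0$ is unitary with eigenvalues
$e^{\pm2i\delta}$. For $v=0$ it is $-1$ on the Kondo side and $+1$ on the
singlet side.

The approach to the Fermi liquid is worked out in appendix~\ref{appFL}. To
second order in $\omega$ and $T$,
\begin{align}
S&=S_0\left[1+\frac{i\omega}{4T_c}-\frac{9\omega^2+7\pi^2T^2}{64T_c^2}\right]
+(S_0-\cos2\delta)\,\frac{\omega^2+\pi^2T^2}{4T_KT_c},\label{FL}\\
1-S^\dagger S&=\frac{\omega^2+\pi^2T^2}{32T_c^2}
\left[7-16\,\frac{T_c}{T_K}\sin^22\delta\right].\label{inel}
\end{align}
Since $(T_c/T_K)\sin^22\delta=\det\Gamma/(\tr\Gamma)^2\le\frac14$, the last
bracket lies between 3 and 7. At finite $T_K$, therefore, a detuning of the
RKKY interaction and a breaking of particle-hole symmetry give different
crossover functions, even at the same $T_c$.

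\subsection{Finite bias}

Let the incoming electrons have chemical potentials $V_1$ and $V_2$, and write
$V_{ij}=V_i-V_j$ and $V=V_{12}$. The substitution
$\psi_i\to e^{-iV_it}\psi_i$ returns the incoming fields to equilibrium. It
multiplies the matrix elements $u_{ij}$ and $v_{ij}$ by $e^{iV_{ij}t}$. This is
a rotation of the components $\mu=1,2$, so $M$ is unchanged, and
(\ref{expand}) acquires only phase factors. At $t=0$,
\begin{equation}
\G_{ij}(y)=\frac1{2\pi}\sum_{h=1,2}\sum_\pm
(\bar u_{ih},\bar v_{ih})\,\Omega\Pi_\pm\begin{pmatrix}u_{hj}\\v_{hj}\end{pmatrix}
I(E_\mp+iV_{ih},\,E_\pm+iV_{hj}).
\label{Gbias}
\end{equation}
In (\ref{mats}) and (\ref{real}) the frequency of $S_{ij}$ is now measured
from $V_j$.

For the couplings (\ref{dict}) with $h_s=0$, the matrix $\Gamma$ is diagonal,
with entries $\Gamma_a=2g_0^2$ and $\Gamma_b=2\widetilde V^2$. Then
(\ref{Gbias}) reads
\begin{align}
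\G_{11}&=\frac{\epsilon}{\pi D}\sum_\pm\pm
\left[\Gamma_aI(E_\mp,E_\pm)+\Gamma_bI(E_\mp+iV,E_\pm-iV)\right],\\
\G_{12}&=\frac{N_{12}}{2\pi}\sum_\pm
\left(1\pm\frac{\Gamma_a-\Gamma_b}{D}\right)F_{E_\pm}F_{E_\mp+iV}.
\end{align}

\subsection{Universal limit and quench}

Take $u$ constant along $\mu=3$ and $u\cdot v=0$. Let $T_K\to\infty$ with
$v(t)$ and $\epsilon(t)/\sqrt{T_K}$ fixed. In (\ref{eom}), $a$ relaxes at the
rate $T_K$ and can be eliminated from the equation for $b$. This gives
\begin{equation}
A(s)=u\,e^{-T_Ks}+O(T_K^{-1/2}),\qquad
B(s)\to\left(v-\frac{\epsilon u}{T_K}\right)_{t-s}e^{-\int_{t-s}^tT_c}.
\label{ABlim}
\end{equation}
The second formula holds for $s\gg1/T_K$, and $B$ is bounded for smaller $s$.

As $s\to0$ we have $k_y\to\varphi_y(s')/\sqrt s$. The $s$ integral in the first
term of (\ref{double}) therefore yields the finite factor
$\bar u\sqrt{\pi/T_K}$. The second term vanishes in the limit, because
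$k_y\propto\sqrt{s'}$ as $s'\to0$. The region where both $s$ and $s'$ are of
order $1/T_K$ contributes $O(T_K^{-1/2})$. Hence
\begin{equation}
\G(y)=\frac1{\sqrt\pi}\int_0^\infty ds\,\varphi_y(s)
\left(\sqrt{T_c}\,S_0\right)_{t-s}\exp\Big(-\int_{t-s}^tT_c(t')\,dt'\Big),
\label{univ}
\end{equation}
where $T_c$ and $S_0$ are evaluated with the instantaneous couplings.

At constant bias, (\ref{univ}) gives
$\G_{ij}=(S_0)_{ij}\sqrt{T_c/\pi}\,F_{T_c+iV_{ij}}$. At $T=0$, with $\omega$
now the absolute energy, (\ref{F0}) and (\ref{gauss}) lead to
\begin{equation}
S_{ij}(\omega)=\frac{(S_0)_{ij}\,\sqrt{T_c}}
{\agm\big(\sqrt{T_c+i(V_i-V_j)},\,\sqrt{T_c+i(V_i-\omega)}\big)} .
\label{Sbias}
\end{equation}
The reflection amplitude keeps its equilibrium form. The transmission
amplitude is suppressed by the bias at every energy where it was maximal in
equilibrium: $|S_{12}|^2$ is reduced by the factor $T_c/\sqrt{T_c^2+V^2}$ at
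both Fermi levels.

Next let $V=0$, and switch the couplings at $t=0$ from $(T_c',S_0')$ to
$(T_c,S_0)$. At $T=0$ we have $\varphi_\infty(s)=s^{-1/2}$. The amplitude at
time $t>0$ for electrons injected at the Fermi level is then
\begin{equation}
S(\omega=0;t)=S_0\,{\rm erf}\sqrt{T_ct}
+S_0'\,e^{(T_c'-T_c)t}\,{\rm erfc}\sqrt{T_c't}\,.
\label{quench}
\end{equation}
For a start at the critical point, the second term records the direction from
which $T_c'\to0$ was taken. It cancels if the two opposite directions are
equally likely.

\subsection{Distribution of the outgoing electrons}

The distribution $n(\omega)$ in lead 1 involves two outgoing operators, so it
is not determined by $S$. We take the universal limit with $v_4=0$ and measure
energies from $V_1$. The $4\times4$ Pfaffian is evaluated in
appendix~\ref{appX}. At any temperature,
\begin{equation}
\langle\psi_1^{\rm out}(t)\psi_1^{{\rm out}\dagger}(t+y)\rangle
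=g(-y)\left[\cos^22\delta+\sin^22\delta\;X(y)\right],
\label{outout}
\end{equation}
\begin{equation}
X(y)=1+\frac{T_c}{2\pi}\left[Y(y)-iV\int_0^yY(y')\,dy'\right],
\label{X}
\end{equation}
where $Y=h_V-h_{-V}$ and $h_V(y)=e^{-iVy}F_{T_c+iV}(y)\,F_{T_c-iV}(-y)$.

At $T=0$ and $V>0$ the Fourier transform is explicit:
\begin{align}
-\frac{dn}{d\omega}&=\cos^22\delta\;\delta(\omega)+\sin^22\delta
\left[\frac{T_c\,\delta(\omega+V)}{\sqrt{T_c^2+V^2}}
+\frac{T_c}2\Big(1-\frac V\omega\Big)r'(\omega)\,\theta(V-|\omega|)\right],
\label{dist}\\
r(\omega)&=1\Big/\agm\Big(\sqrt{T_c^2+V^2},\sqrt{T_c^2+\omega^2}\Big).\nonumber
\end{align}
An elastic scatterer would give only the two steps. Here part of the
transmitted step is spread into a continuum, and the part that survives equals
$|S_{12}|^2$ at the Fermi level of lead 2.

The continuum has sharp edges: $n=0$ for $\omega>V$ and $n=1$ for
$\omega<-V$. Electrons thus emerge up to $V$ above the higher Fermi level, and
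never beyond, however large $V/T_c$ is.

\section{Comparison with other results and universality}\label{compare}

We first compare with thermodynamics. In the doublet,
$\vec S_1\cdot\vec S_2=-\frac14-\frac12P$. Let $\psi^{(0)}$ be the digamma
function. Equations (\ref{Geq}) and (\ref{small}) give
\begin{equation}
-\frac12\G(0)
=\frac{\epsilon}{\pi D}\left[\psi^{(0)}(\tfrac12+e_+)-\psi^{(0)}(\tfrac12+e_-)\right]
=T\sum_{n=-\infty}^{\infty}\frac{\epsilon}{\omega_n^2+|\omega_n|T_K+T_KT_c}.
\end{equation}
This reproduces Gan's impurity spin correlation at $g_1=0$. At the critical
point $N=\epsilon=0$, and (\ref{Smats}) vanishes. This agrees with the absence
of one-electron scattering found in Ref.~\cite{alj}.

For $T_K\to\infty$, (\ref{Szero}) becomes
$S_0\,(2/\pi){\bf K}(i\omega/T_c)$. This is the result of Ref.~\cite{smf},
with $T^*=T_c$. At $T>0$, a Pfaff transformation of the series (\ref{F}) turns
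the equilibrium case of (\ref{univ}) into
\begin{equation}
\G(y)=S_0\sqrt{e_c}\,\rho(e_c)\;
{}_2F_1\!\left(\tfrac12,\tfrac12;1+e_c;\tfrac{1-\coth\pi Ty}{2}\right),
\qquad e_c=\frac{T_c}{2\pi T}.
\end{equation}
Both this function and its prefactor appear in Eq.~(12) of Ref.~\cite{ms}. For
$S_0=\pm1$, the coefficients $9/128$ and $7\pi^2/128$ found there for the
spectrum $\frac12(1-{\rm Re}\,S)$ follow from (\ref{FL}). At $T=\epsilon=0$,
(\ref{Geq}) is a product of two Bessel functions, like the parity correlator
of Ref.~\cite{rhss}.

Out of equilibrium, appendix~\ref{appX} gives the term of $X$ that is linear
in $y$. By (\ref{outout}) it fixes the current. Summed over spin, the current
is
\begin{equation}
J=\frac{T_c}{\pi}\sin^22\delta\;
{\rm Im}\,\psi^{(0)}\!\left(\frac12+\frac{T_c+iV}{2\pi T}\right).
\label{current}
\end{equation}
This is the form found by Sela and Affleck~\cite{sa}, whose result is thus the
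first moment of our distribution.

Three further properties were not imposed and serve as checks. The matrix
$S_0$ is unitary. The inelastic part (\ref{inel}) depends on the Fermi-liquid
combination $\omega^2+\pi^2T^2$ for every $T_c/T_K$. Finally, since $r$ is
even, the second moment of (\ref{dist}) is $-V$ times the first. Each lead
therefore carries away half of the Joule heat $JV$.

The limit (\ref{univ}) involves only the critical point and its relevant
perturbations. These are common to the anisotropic and isotropic
models~\cite{alj,gan}, and the equilibrium crossover has been confirmed
numerically for the isotropic one~\cite{smf,ms}. On that basis we expect
(\ref{univ})--(\ref{dist}) to be universal. The corrections in $T_c/T_K$ and
$\omega/T_K$ will be changed by irrelevant operators, such as Gan's $g_1$
term, which are absent from (\ref{H}).

\section{Conclusion}\label{conclusion}

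On the solvable line, an electron that crosses the impurities is multiplied by
their parity $(-1)^{S^z}$ at that instant. The parity is bilinear in the free
Majorana fields, so Gan's solution extends to all Green's functions of the
physical electrons. We have evaluated the scattering matrix with both scales
finite, in and out of equilibrium. Near the critical point we have also found
the quench response and the outgoing distribution. The distribution
(\ref{dist}) contains only $T_c$ and $\delta$, and both are fixed by the
current (\ref{current}). Energy-resolved spectroscopy of a double quantum dot
could therefore test it without an adjustable parameter.

\appendix

\section{Derivation of (\ref{F}) and (\ref{I})}\label{appI}

With $x=\exp(-2\pi Ts)$ and $z=\exp(-2\pi Ty)$, the integral in (\ref{F}) is
\[
F_E=\sqrt{\sh y}\;z^{1/4}\int_0^1dx\;x^{E/2\pi T-1/2}(1-x)^{-1/2}(1-xz)^{-1/2}.
\]
Expanding in $z$ and doing the beta integrals gives the series.

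Direct differentiation gives
$(\partial_y-\partial_s)\varphi=\frac12[c(y)+c(s)]\varphi$ and
$\partial_y\varphi=\frac12[c(y)-c(s+y)]\varphi$. The product of the two
brackets is $1/\sh^2y$, and $c'=-1/\sh^2y$. Hence
$\partial_y(\partial_y-\partial_s)\varphi=-\varphi/(4\sh^2y)$. We integrate
this against $e^{-Es}$. Since $\partial_y\varphi$ vanishes at $s=0$, there is
no boundary term, and
\begin{equation}
F_E''-EF_E'+\frac{F_E}{4\sh^2y}=0 .
\label{ode}
\end{equation}
By (\ref{ode}), the derivative of the right side of (\ref{I}) is
$F_{E_1}F'_{E_2}$. By (\ref{factor}), so is the derivative of the left side.

It remains to compare the two sides at $y=0$. We use
\[
\int_0^\infty ds\,\frac{e^{-E_2s}-e^{-E_1s}}{\sh s}
=\psi^{(0)}\Big(\frac12+\frac{E_1}{2\pi T}\Big)
-\psi^{(0)}\Big(\frac12+\frac{E_2}{2\pi T}\Big)\equiv\Delta .
\]
Since $k_0=1/\sh(s'-s)$, integration at fixed $s'-s$ shows that the left side
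is $\Delta/(E_1+E_2)$. The same formula gives, for small $y$,
\begin{equation}
F_E=\sqrt y\left[-\ln y+C-\psi^{(0)}\Big(\frac12+\frac E{2\pi T}\Big)
+O(y\ln y)\right],
\label{small}
\end{equation}
with $C$ independent of $E$. The right side of (\ref{I}) therefore also tends
to $\Delta/(E_1+E_2)$.

\section{Derivation of (\ref{FL}) and (\ref{inel})}\label{appFL}

Write $c=c(y)$. For small $s$,
\[
\varphi_y(s)=s^{-1/2}\left[1-\tfrac12cs
+\left(\tfrac38c^2-\tfrac13\pi^2T^2\right)s^2+\cdots\right],
\]
and hence
\[
F_E=\sqrt{\frac\pi E}\left[1-\frac c{4E}+\frac{9c^2-8\pi^2T^2}{32E^2}+\cdots\right].
\]
The function $c$ is bounded on the contour in (\ref{real}), so we may
transform term by term. Insert the expansion into (\ref{Geq}), and use
$c'=\pi^2T^2-c^2$ and $1/E_++1/E_-=1/T_c$. The result is
\[
\G=S_0\left[1-\frac c{4T_c}+\frac{9c^2-8\pi^2T^2}{32T_c^2}\right]
-(S_0-\cos2\delta)\frac{c^2-\pi^2T^2}{2T_KT_c}+\cdots .
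\]
The first two derivatives of $1/\sh y$ are $-c/\sh y$ and
$(2c^2-\pi^2T^2)/\sh y$. In passing from $\G$ to $S$, therefore,
$c\to-i\omega$ and $c^2\to\frac12(\pi^2T^2-\omega^2)$. This gives (\ref{FL}).
Equation~(\ref{inel}) follows from $S_0+S_0^\dagger=2\cos2\delta$.

\section{Derivation of (\ref{X}), (\ref{dist}) and (\ref{current})}\label{appX}

Let $t'=t+y$, with $y$ imaginary and $0<{\rm Im}\,y<1/T$. Real times follow by
continuation. Write $a=a(t)$, $a'=a(t')$, and similarly for $b$. Let
$\tw{\cdots}$ be the average in the presence of
$\psi_1(t)\psi_1^\dagger(t')$, divided by $g(-y)$. By (\ref{main}) and Wick's
theorem, the bracket in (\ref{outout}) equals
\begin{equation}
-4\left[\tw{ab}\tw{a'b'}-\tw{aa'}\tw{bb'}+\tw{ab'}\tw{ba'}\right].
\label{pf}
\end{equation}
The contractions are given by the $11$ element of (\ref{kernel}). We already
know $\tw{ab}=\G_{11}(y)/2i$. For $u_4=v_4=0$ the kernel contributing to it is
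symmetric under $t\leftrightarrow t'$, so $\tw{a'b'}=\G_{11}(-y)/2i$.

The other contractions involve $\chi(t-s)$ and $\chi(t'-s')$. Their time
difference is $x=s'-s-y$, and
\[
R=\left[\frac{\sh(s+y)\,\sh(s'-y)}{\sh s\,\sh s'}\right]^{1/2},
\]
which is positive at $s=s'$. Put $\varphi=\varphi_y(s)$ and
$\tilde\varphi=\varphi_{-y}(s')$. The addition formulas for $\sinh$ give
\begin{equation}
\frac{R-R^{-1}}{\sh x}=i\varphi\tilde\varphi,\qquad
(\partial_s+\partial_{s'})\frac{R^{-1}}{\sh x}
=-i\left(\tilde\varphi\,\partial_y\varphi-\varphi\,\partial_y\tilde\varphi\right).
\label{ids}
\end{equation}

By (\ref{ABlim}), a contraction containing $a$ or $a'$ is concentrated at
$s\to0$ or $s'\to0$. There $R^{-1}\to0$, and the first identity gives
\[
\tw{aa'}=\tfrac12,\qquad \tw{ab'}=\tfrac12\G_{11}(-y),\qquad
\tw{ba'}=\tfrac12\G_{11}(y).
\]
The first and third terms of (\ref{pf}) cancel, leaving $2\tw{bb'}$.

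In $B(s)$, the component along $u$ is static and has squared length
$2T_c\cos^22\delta$. The component $v$ rotates at frequency $V$ and has
squared length $2T_c\sin^22\delta$. The cross terms have no $11$ element. Thus
$2\tw{bb'}=\cos^22\delta\,X|_{V=0}+\sin^22\delta\,X$, with
\[
X=\frac{T_c}{\pi i}\int_0^\infty ds\,ds'\,e^{-T_c(s+s')}\,
\frac{Re^{iVx}+R^{-1}e^{-iVx}}{\sh x}.
\]

Let $F=F_{T_c+iV}(y)$ and $\tilde F=F_{T_c-iV}(-y)$, both regarded as
functions of $y$. Set $w_V=e^{-iVy}(F'\tilde F-F\tilde F')$. We use the first
identity in (\ref{ids}) to replace $R$ by $R^{-1}$, and then integrate by parts
with the second. There are no boundary terms, because $R^{-1}$ vanishes at
$s=0$ and at $s'=0$. We find
\begin{equation}
\pi X=T_ch_V-\tfrac12(w_V+w_{-V}).
\label{Xw}
\end{equation}
Equation~(\ref{ode}) implies $w_V'=T_c(h_V'+iVh_V)$, and hence
$X'=(T_c/2\pi)(Y'-iVY)$.

For the initial value we use (\ref{small}) with $-y=e^{-i\pi}y$. Let
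$\vartheta={\rm Im}\,\psi^{(0)}[\frac12+(T_c+iV)/2\pi T]$. As $y\to0$,
\[
h_V\to0,\qquad w_{\pm V}\to-\pi\mp2\vartheta,\qquad Y\simeq-2\pi i\vartheta y .
\]
Therefore $X(0)=1$, which proves (\ref{X}). In particular $X=1$ at $V=0$,
which proves (\ref{outout}). We also have $X\simeq1-iT_c\vartheta y$.
Multiplying by $g(-y)\simeq i/2\pi y$, we see that the outgoing flux in lead 1
falls short of the incoming flux by $T_c\vartheta\sin^22\delta/2\pi$ per spin.
This is (\ref{current}).

Finally, let $T=0$. In (\ref{F0}) rotate the contour to $k=-ip$ for $F$, and
to $k=ip'$ for $\tilde F$. At fixed $p+p'=\omega+V$ the remaining integral is
of the form (\ref{gauss}), and
\[
h_V=-i\pi y\int_{-V}^\infty d\omega\,e^{i\omega y}r(\omega).
\]
The function $r$ is even in $V$. With
$\tilde r(\omega)=r(\omega)\theta(V-|\omega|)$, an integration by parts gives
$Y=\pi\int e^{i\omega y}\,d\tilde r(\omega)$. Equation~(\ref{X}) becomes
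\[
X=\frac{T_c}2\int\Big(1-\frac V\omega\Big)e^{i\omega y}\,d\tilde r(\omega)
+\text{const}.
\]
The integrand is regular at $\omega=0$, since $r$ is even in $\omega$. The jump
of $\tilde r$ at $\omega=V$ has zero weight. The jump at $\omega=-V$ gives
$T_ce^{-iVy}/\sqrt{T_c^2+V^2}$, and the rest of the integral vanishes as
$y\to+\infty$.

Equation~(\ref{Xw}) has the same behavior at large $y$, because
$F_E\to\sqrt{\pi/E}$ and $F_E'\to0$. The constant is therefore zero. The left
side of (\ref{outout}) is the Fourier transform of $1-n$, so the bracket on
the right is the transform of $-dn/d\omega$. This gives (\ref{dist}).

\begin{table}[h]
\caption{Main symbols and the equations that define them.}
\label{symbols}
\begin{ruledtabular}
\begin{tabular}{cccc}
Symbol & Eq. & Symbol & Eq.\\ \hline
$q_\mu$, $\bar q_\mu$ & (\ref{quat}) & $\sh$, $g$, $R$ & (\ref{R})\\
$u$, $v$, $\epsilon$ & (\ref{Heff}), (\ref{dict}) & $\G$, $S$ & (\ref{Gdef}), (\ref{Sdef})\\
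$M$, $\Gamma$, $\Omega$ & (\ref{eom}) & $\varphi_y$ & (\ref{factor})\\
$E_\pm$, $T_K$, $T_c$ & (\ref{scales}) & $F_E$, $\rho$, $I$ & (\ref{F}), (\ref{I})\\
$A$, $B$ & (\ref{AB}) & $N$, $S_0$, $\delta$ & (\ref{N}), (\ref{S0})\\
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
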